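\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\qv}{\mathop{\mathrm{qv}}}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Problem}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}

\numberwithin{equation}{section}

\title[Quasi-identities of finite semigroups]{Hyperplane face monoids and the finite basis problem for quasi-identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margolis, Saliola and Steinberg proved that the three-element hyperplane face monoid $L$ has no finite basis of quasi-identities. We answer both of the questions they left open: no finite semigroup containing $L$ has a finite basis, and the quasivarieties generated by the real and by the complex hyperplane face monoids have no independent basis. In particular, a finite band has a finite basis of quasi-identities if and only if it is normal. We then solve the finite basis problem for the quasi-identities of all finite completely regular semigroups whose minimal ideal has solvable subgroups.
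\end{abstract}

\maketitle

\section{Introduction}

The faces of a hyperplane arrangement multiply according to the laws $x^2=x$ and $xyx=xy$, and so form a \emph{left regular band}~\cite{Brown}. The smallest interesting example comes from the origin in the real line. It is the monoid $L=\{0,+,-\}$, in which $0$ is the identity and $+,-$ are left zeroes. We write $R$ for the dual of $L$, and $ZL$ for $L$ with a zero $\infty$ adjoined.

A \emph{quasi-identity} asserts that finitely many equations between words imply a further one, and a \emph{quasivariety} is the class of semigroups satisfying some set of quasi-identities, called a \emph{basis}. A basis is \emph{independent} if none of its members follows from the others. The quasivariety $\qv(S)$ generated by a finite semigroup $S$ is the class of semigroups whose points are separated by homomorphisms to $S$.

Margolis, Saliola and Steinberg~\cite{MSS} observed that the finite members of $\qv(L)$ and $\qv(ZL)$ are the semigroups embeddable in real and complex hyperplane face monoids, respectively. Their main theorem says that these two quasivarieties have no finite basis, although membership in them can be tested in polynomial time. They asked whether the first conclusion holds for every finite left regular band, band, completely regular semigroup, or even semigroup, that contains $L$. Our main result gives a positive answer in the greatest of these generalities.

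\begin{Thm}\label{main}
Let $S$ be a finite semigroup containing $L$ or $R$. Then $\qv(S)$ is not finitely based. Moreover, no first-order sentence defines its finite members among finite semigroups, and its membership problem is hard for logarithmic space under first-order reductions.
\end{Thm}

It follows that a finite band generates a finitely based quasivariety exactly when it is normal. The other question in~\cite{MSS} concerns independent bases. Our second theorem answers it, and replaces the polynomial time bound by the exact complexity.

\begin{Thm}\label{second}
There are exactly three quasivarieties $\mathcal K$ with $\qv(L)\subseteq\mathcal K\subseteq\qv(ZL)$. None of them has an independent basis, and each has a membership problem that is complete for logarithmic space.
\end{Thm}

Theorem~\ref{main} is also the first step towards the following result on completely regular semigroups, that is, unions of groups.

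\begin{Thm}\label{third}
There is an algorithm which, given a finite completely regular semigroup $S$ whose minimal ideal has solvable subgroups, decides whether $\qv(S)$ is finitely based.
\end{Thm}

The algorithm checks an explicit criterion, stated in Theorem~\ref{criterion}. With no solvability assumption, Theorem~\ref{strong} describes the finite completely regular semigroups that lie in some finitely based, finitely generated quasivariety.

\begin{Rmk}
It was suggested in~\cite{MSS} that Theorem~\ref{main} would finish the completely regular case. There is, however, a further obstruction, which comes from the way the subgroups are linked together. Example~\ref{fifteen} is a fifteen-element semilattice of groups that avoids $L$, $R$ and the obstructions of Ol'shanskii and Sapir, yet has no finite basis.
\end{Rmk}

\section{Historical background}\label{history}

We recall the closest earlier work and state the results that we shall use. A fuller account can be found in~\cite[Section~2]{MSS}.

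Ol'shanskii~\cite{Olsh} showed that the quasi-identities of a finite group are finitely based precisely when its Sylow subgroups are abelian. Sapir extended this as follows. A \emph{rectangular group} is a direct product of a group with a rectangular band.

\begin{Thm}[Sapir~\cite{Sapir}]\label{sapir}
A finite completely simple semigroup generates a finitely based quasivariety if and only if it is a rectangular group with abelian Sylow subgroups.
\end{Thm}

The same paper contains a three-element monogenic semigroup with no independent basis. A band is \emph{normal} if it satisfies $xyzw=xzyw$, or equivalently if it contains neither $L$ nor $R$.

\begin{Thm}[Gerhard and Shafaat~\cite{GS}]\label{gs}
Every normal band generates a finitely based quasivariety.
\end{Thm}

A finite semigroup is \emph{strongly non-finitely quasi-identity based} (SNFQB) if it belongs to no finitely based quasivariety generated by a finite semigroup. Jackson and Volkov~\cite{JV} established this property for the proper $3$-nilpotent semigroups and for the semigroups of index greater than $2$. According to~\cite{MSS}, Sapir's thesis contains SNFQB bands, none of them left regular. A homomorphism on $L$ that separates $+$ from $-$ is injective, so $L\in\qv(S)$ if and only if $L$ embeds in $S$. Thus Theorem~\ref{main} says that $L$ and $R$ are SNFQB. One cannot weaken ``generated by a finite semigroup'' to ``locally finite'' here, by a theorem of Margolis and Sapir~\cite{MS}.

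We shall use the following standard test throughout. For finite $S$, the quasivariety $\qv(S)$ is finitely based if and only if there is a $k$ such that a semigroup lies in $\qv(S)$ as soon as its $k$-generated subsemigroups do. Indeed, the variety generated by $S$ is locally finite, so the $k$-variable quasi-identities of $S$ follow from finitely many of them.

As in~\cite{JV}, we construct semigroups that pass this test locally but are collapsed by every homomorphism to a small semigroup. Our examples grew out of the zig-zag bands $B_n$ of~\cite{MSS}; the new point is to run many zig-zags in parallel. For related results on hardness and first-order definability, see Ham and Jackson~\cite{HJ} and Fleischer~\cite{Fl}.

\section{Left regular bands from graphs}\label{graphs}

Let $\Delta$ be a finite simple graph with two disjoint sets of vertices $\Delta_a$ and $\Delta_b$. We form a new graph $\Gamma$. Its vertex set $X$ consists of the singletons $\{v\}$ with $v$ a vertex of $\Delta$, the edges $\{v,w\}$ of $\Delta$, and two \emph{different} copies $a,b$ of the empty set. We join $\{v,w\}$ to $\{v\}$ and to $\{w\}$. We also join $a$ to $\{v\}$ for $v\in\Delta_a$, and $b$ to $\{v\}$ for $v\in\Delta_b$. Then $a$ and $b$ are connected in $\Gamma$ if and only if $\Delta$ has a path from $\Delta_a$ to $\Delta_b$.

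Each vertex $v$ of $\Delta$ plays the role of a hyperplane. It divides $X$ into two \emph{sides}, the sets that contain $v$ and those that do not. The ends of an edge $r$ of $\Gamma$ lie on opposite sides of exactly one $v$, which we call the \emph{colour} of $r$. We view $r$ as the map $X\to X$ that sends $x$ to the end of $r$ on the same side of $v$ as $x$. We view a vertex of $\Gamma$ as a constant map. Let $T(\Delta)$ be the set of all these maps, composed from right to left.

\begin{Prop}\label{band}
The set $T(\Delta)$ is a left regular band. A subsemigroup with $k$ generators contains at most $k$ edges.
\end{Prop}
\begin{proof}
A product with a constant factor is constant. Let $r,s$ be edges and let $v$ be the colour of $r$. If $s$ has colour $v$, then it preserves the sides of $v$, and so $rs=r$. Otherwise both ends of $s$ are on one side of $v$, and $rs$ is constant. Thus $T(\Delta)$ is a band in which $tu$ is always either constant or equal to $t$. Both assertions follow.
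\end{proof}

\begin{Prop}\label{local}
Let $U$ be a subsemigroup of $T(\Delta)$. If the edges in $U$ contain no path from $a$ to $b$, then $U\in\qv(L)$.
\end{Prop}
\begin{proof}
For a vertex $v$ of $\Delta$, define $\sigma_v\colon T(\Delta)\to L$ by
\[\sigma_v(t)=\begin{cases}+, &\text{if every set in the image of $t$ contains $v$,}\\ -, &\text{if no set in the image of $t$ contains $v$,}\\ 0, &\text{if $t$ is an edge of colour $v$.}\end{cases}\]
If $\sigma_v(t)\neq0$, then $\sigma_v(tu)=\sigma_v(t)$, because the image of $tu$ is contained in that of $t$. If $\sigma_v(t)=0$, then $t$ preserves the sides of $v$, and $\sigma_v(tu)=\sigma_v(u)$. So $\sigma_v$ is a homomorphism. The values $\sigma_v(t)$ determine the image of $t$, except that they do not tell $a$ from $b$. Since $a$ and $b$ have no common neighbour, the $\sigma_v$ separate every pair of elements other than $\{a,b\}$.

Now consider the graph on $X$ formed by the edges in $U$. The image of each $t\in U$ lies in a single component. Send $t$ to $+$ if this is the component of $a$, and to $-$ otherwise. As $tu$ receives the same value as $t$, this is a homomorphism $U\to L$. It separates $a$ from $b$ if both belong to $U$.
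\end{proof}

\begin{Prop}\label{collapse}
Let $S$ be a finite semigroup. If $\Delta$ has $|S|+1$ vertex-disjoint paths from $\Delta_a$ to $\Delta_b$, then $T(\Delta)\notin\qv(S)$.
\end{Prop}
\begin{proof}
Suppose that a homomorphism $\varphi\colon T(\Delta)\to S$ separates $a$ from $b$. A path $v_1,\ldots,v_m$ from $\Delta_a$ to $\Delta_b$ gives the path
\[a,\ \{v_1\},\ \{v_1,v_2\},\ \{v_2\},\ \ldots,\ \{v_m\},\ b\]
in $\Gamma$, whose colours are among $v_1,\ldots,v_m$. Some edge on it has its ends separated by $\varphi$. In this way we find $|S|+1$ edges of different colours, each with its ends separated by $\varphi$. Two of them, say $r$ and $s$, satisfy $\varphi(r)=\varphi(s)$. Since $rs$ is constant, each end $x$ of $r$ satisfies
\[\varphi(x)=\varphi(rrx)=\varphi(rsx)=\varphi(rs).\]
Hence $\varphi$ identifies the ends of $r$, a contradiction.
\end{proof}

\section{On finite semigroups containing $L$}

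We prove Theorem~\ref{main} in a slightly stronger form. The case of $R$ follows by duality.

\begin{Thm}\label{interval}
Let $S$ be a finite semigroup and let $\mathcal K$ be a quasivariety with $\qv(L)\subseteq\mathcal K\subseteq\qv(S)$. Then $\mathcal K$ has no basis in finitely many variables. Its membership problem is hard for logarithmic space under first-order reductions, and its finite members are not first-order definable.
\end{Thm}
\begin{proof}
Given $k\geq1$, let $\Delta$ consist of $|S|+1$ disjoint paths with $k+1$ vertices each. Let $\Delta_a$ be the set of their first vertices and $\Delta_b$ the set of their last vertices. The distance from $a$ to $b$ in $\Gamma$ is $2k+2$. By Propositions~\ref{band} and~\ref{local}, all $k$-generated subsemigroups of $T(\Delta)$ lie in $\mathcal K$. By Proposition~\ref{collapse}, $T(\Delta)$ does not. So $\mathcal K$ has no basis in $k$ variables.

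Next take any graph with distinct vertices $s,t$. Let $\Delta$ consist of $|S|+1$ disjoint copies of it, and let $\Delta_a$ and $\Delta_b$ consist of the copies of $s$ and $t$, respectively. The same propositions show that $T(\Delta)\in\mathcal K$ if and only if there is no path from $s$ to $t$. The elements of $T(\Delta)$ are coded by tuples of vertices of a fixed length, and the product is computed by comparing entries. Thus the reduction is first-order. Undirected reachability and its complement are hard for logarithmic space under such reductions, and are not first-order definable, even on ordered graphs; see~\cite{Et,Im}. The remaining assertions follow.
\end{proof}

Two distinct $\mathscr L$-equivalent idempotents of a local submonoid $eSe$ form, together with $e$, a copy of $L$. With Theorem~\ref{gs}, this gives the following.

\begin{Cor}\label{blocks}
If $S$ is finite and $\qv(S)$ is finitely based, then in each local submonoid of $S$ every $\mathscr L$-class and every $\mathscr R$-class contains at most one idempotent. In particular, if $S$ is also a regular monoid, then it is inverse.
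\end{Cor}

\begin{Cor}
A finite band generates a finitely based quasivariety if it is normal, and is SNFQB otherwise.
\end{Cor}

\section{On independent bases of quasi-identities}

A left regular band $T$ is ordered by putting $x\leq y$ when $yx=x$. Elements $a,b$ are $\mathscr L$-equivalent when $ab=a$ and $ba=b$, and for such elements we let
\[T'_{a,b}=\{s\in T\mid sa=sb,\ as=a\}.\]
This is a subsemigroup containing $a$ and $b$.

\begin{Thm}[{\cite[Section~4]{MSS}}]\label{cc}
A left regular band $T$ lies in $\qv(ZL)$ if and only if any two distinct $\mathscr L$-equivalent elements $a,b$ lie in different connected components of the poset $T'_{a,b}$.
\end{Thm}

We need a variant of this description. Let $\Pi_n$ be the system of equations
\[x_ix_{i+1}=x_{i+1}x_i\quad(0\leq i<n),\qquad x_ix_0=x_ix_n\quad(0\leq i\leq n),\]
and let $q_n$ be the quasi-identity
\[\Pi_n\wedge\bigwedge_{i=0}^n(x_0x_i=x_0)\implies x_0=x_n.\]
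Comparable elements commute, and commuting elements have their product as a common lower bound. So Theorem~\ref{cc} says that the $q_n$ define $\qv(ZL)$ among left regular bands. Repeating a variable shows that $q_{n+1}$ implies $q_n$.

Let $Y$ be the subsemigroup $\{+,-,\infty\}$ of $ZL$, and consider the quasi-identities
\begin{gather}
(xy=x)\wedge(yx=y)\wedge(xz=yz)\implies x=y,\label{rho}\\
(xy=x)\wedge(yx=y)\wedge(xz=yz)\wedge(ex=x)\wedge(ey=y)\implies x=y.\label{rhoprime}
\end{gather}

\begin{Prop}\label{three}
The quasivarieties between $\qv(L)$ and $\qv(ZL)$ form the chain $\qv(L)\subsetneq\qv(L\times Y)\subsetneq\qv(ZL)$. The first two are defined within $\qv(ZL)$ by \eqref{rho} and \eqref{rhoprime}, respectively.
\end{Prop}
\begin{proof}
The band $L$ satisfies both quasi-identities, $Y$ satisfies only \eqref{rhoprime}, and $ZL$ satisfies neither. If \eqref{rho} fails in a left regular band, then $\{x,y,xz\}$ is a copy of $Y$. If \eqref{rhoprime} fails, then $\{e,x,y,xz\}$ is a copy of $ZL$. It therefore suffices to show that a finite $T\in\qv(ZL)$ lies in $\qv(L)$ if it satisfies \eqref{rho}, and in $\qv(L\times Y)$ if it satisfies \eqref{rhoprime}.

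Since $T/{\mathscr L}$ is a semilattice, we need only separate distinct $\mathscr L$-equivalent elements $a,b$. Take $z$ in the minimal ideal of $T$. Suppose that $az\neq bz$. A homomorphism to $ZL$ that separates these two elements does not collapse the minimal ideal, so it omits $\infty$. It is then a homomorphism to $L$ separating $a$ from $b$. Under \eqref{rho}, this case always occurs.

Assume now \eqref{rhoprime}, and choose $\varphi\colon T\to ZL$ separating $a$ from $b$. If its image lies in $Y$, we are done. Otherwise $\varphi(e)$ is the identity for some $e$. Then $ea,eb$ are distinct and $\mathscr L$-equivalent, so $eaz\neq ebz$ by \eqref{rhoprime}. Thus $az\neq bz$, and the previous paragraph applies.
\end{proof}

Let $P_n$ be the left regular band with generators $x_0,\ldots,x_n$ and defining relations $\Pi_n$.

\begin{Lemma}\label{presented}
Suppose that $q_n$ fails in a left regular band $U$. Then $P_n\notin\qv(ZL)$, and every quasi-identity of $L$ that fails in $P_n$ also fails in $U$.
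\end{Lemma}
\begin{proof}
Write $a=x_0$ and $b=x_n$, and let $\theta$ be the congruence on $P_n$ generated by $(a,b)$. We have $sa=sb$ for all $s\in P_n$; in particular $ab=a$ and $ba=b$. It follows that the sets $\{at,bt\}$ with $t\in P_n$ partition $aP_n\cup bP_n$, the block containing $y$ being $\{ay,by\}$. Right multiplication takes blocks to blocks, and left multiplication collapses each block. Hence every non-singleton $\theta$-class has the form $\{at,bt\}$.

We claim that $P_n/\theta\in\qv(L)$. This band is presented by commutation relations between generators alone, so it is a free partially commutative left regular band in the sense of~\cite{MSS2}. Represent two of its elements by words without repeated letters. If some letter occurs in only one of the words, send it to $+$ and all other letters to $0$. If two letters that are not required to commute occur in opposite orders, send them to $+$ and $-$, and all other letters to $0$. In either case we get a homomorphism to $L$ separating the two elements. In the remaining case, the first letter of one word can be commuted to the front of the other, and by induction on length the elements are equal. This proves the claim.

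Let $u_0,\ldots,u_n\in U$ violate $q_n$, and define $\pi\colon P_n\to U$ by $\pi(x_i)=u_i$. Since $u_0u_i=u_0$ and $u_n=u_nu_0$, we have
\[\pi(at)=u_0\neq u_n=\pi(bt)\qquad(t\in P_n).\]
So $\pi$ is injective on each $\theta$-class. Suppose that a quasi-identity of $L$ fails in $P_n$ under some substitution. By the claim, the two sides of its conclusion take distinct $\theta$-equivalent values. Composing the substitution with $\pi$ gives a failure in $U$.

Finally, put $w=x_0x_1\cdots x_n$. Then $aw\neq bw$, and $aw$ is a left zero of $P_n$. The sequence $aw,x_0,\ldots,x_n,bw$ therefore violates $q_{n+2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $\mathcal K$ be one of the three quasivarieties of Proposition~\ref{three}, and let $\Sigma$ be a basis for it. By compactness, some finite $\Sigma_0\subseteq\Sigma$ implies the left regular band identities and defines $\mathcal K$ within $\qv(ZL)$. Then $\Sigma_0$ and the $q_n$ together form a basis for $\mathcal K$.

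By Theorem~\ref{interval}, $\mathcal K$ is not finitely based, so there exists $\varphi\in\Sigma\setminus\Sigma_0$. It follows from $\Sigma_0$ and some $q_m$. Again because $\mathcal K$ is not finitely based, there is an $n\geq m$ such that $\Sigma_0\cup\{\varphi\}$ does not imply $q_n$. In particular, $q_n$ fails in some left regular band, so $P_n\notin\mathcal K$ by Lemma~\ref{presented}. Choose $\psi\in\Sigma$ failing in $P_n$. The same lemma shows that $\Sigma_0\cup\{\psi\}$ implies $q_n$. Therefore $\psi\neq\varphi$, and $\Sigma_0\cup\{\psi\}$ implies $q_m$ and hence $\varphi$. Thus $\Sigma$ is not independent.

To test membership in $\mathcal K$, we check $\Sigma_0$ and then the condition of Theorem~\ref{cc}. The latter requires, for each pair $a,b$, one reachability test in an undirected graph that can be read off from the multiplication table. By Reingold's theorem~\cite{Re}, this takes logarithmic space. Hardness is part of Theorem~\ref{interval}.
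\end{proof}

\section{Completely regular semigroups}\label{cr}

A completely regular semigroup is a strong semilattice of completely simple semigroups if and only if its local submonoids are semilattices of groups~\cite[Theorem~IV.1.6]{PR}, that is, if and only if it contains neither $L$ nor $R$. Call a finite semigroup \emph{admissible} if it is a strong semilattice of rectangular groups with abelian Sylow subgroups.

Fix a finite completely regular semigroup $S$. Write $H_e$ for the maximal subgroup at an idempotent $e$, and let $G$ be the direct product of all the maximal subgroups of $S$. Let $J$ be the direct product of $G$ with the $2\times2$ rectangular band. A subscript $\infty$ indicates that a zero has been adjoined.

\begin{Thm}\label{strong}
The semigroup $S$ is SNFQB if and only if it is not admissible. If $S$ is admissible, then $S\in\qv(J_\infty)$ and $\qv(J_\infty)$ is finitely based.
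\end{Thm}
\begin{proof}
Suppose that $S\in\qv(S_1)$, where $S_1$ is finite and $\qv(S_1)$ is finitely based. By Theorem~\ref{main}, $S$ contains neither $L$ nor $R$, so it is a strong semilattice of completely simple semigroups. The completely simple members of $\qv(S_1)$ are singled out by the identities $x^{n+1}=x$ and $(xyx)^n=x^n$, for a suitable $n$. They therefore form a finitely based quasivariety. It is generated by the product of all completely simple subsemigroups of $S_1$. By Theorem~\ref{sapir}, this product is a rectangular group with abelian Sylow subgroups. Hence $S$ is admissible.

Conversely, let $S$ be admissible. A strong semilattice $T$ of semigroups $T_\alpha$ embeds in $\prod_\alpha(T_\alpha)_\infty$: in coordinate $\alpha$, apply the structure map to $T_\alpha$ where it is defined, and use $\infty$ elsewhere. So $T\in\qv(J_\infty)$ whenever all $T_\alpha$ lie in $\qv(J)$. In particular $S\in\qv(J_\infty)$.

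By Theorem~\ref{sapir}, $\qv(J)$ has a basis in $k$ variables for some $k\geq3$. Suppose that all $k$-generated subsemigroups of $T$ lie in $\qv(J_\infty)$. Then $T$ is periodic and completely regular, and contains neither $L$ nor $R$. Thus it is a strong semilattice of completely simple semigroups $T_\alpha$. A subsemigroup of $T_\alpha$ is completely simple, so each homomorphism from it to $J_\infty$ is constant or goes into $J$. The choice of $k$ now gives $T_\alpha\in\qv(J)$, whence $T\in\qv(J_\infty)$.
\end{proof}

From now on $S$ is admissible. To decide whether $\qv(S)$ itself is finitely based, we have to examine the structure maps.

By an \emph{arrow} we mean a homomorphism $f\colon A\to B$ of finite groups. It determines a semigroup $[f]$ on the disjoint union of $A$ and $B$, in which $xy=f(x)y$ and $yx=yf(x)$ for $x\in A$ and $y\in B$. The \emph{order} of $f$ is $|A|+|B|$. A \emph{subarrow} is a restriction $A_1\to B_1$ to subgroups. A \emph{morphism} from $f$ to $g\colon A_2\to B_2$ is a pair of homomorphisms $u\colon A\to A_2$ and $v\colon B\to B_2$ with $gu=vf$.

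For an idempotent $e\in S$, the monoid $eSe$ is a semilattice of groups. Let $z_e$ be its least idempotent and let $K_e=H_{z_e}$, a maximal subgroup of the minimal ideal of $S$. Multiplication by $z_e$ gives an arrow $f_e\colon H_e\to K_e$. Say that $x\in A$ is \emph{detected} in $f\colon A\to B$ if $u(x)\neq1$ for some morphism $(u,v)$ from $f$ to one of the $f_e$. Note that $x$ is detected whenever some morphism sends it to a detected element.

Let $d$ be the exponent of the derived subgroup $G'$. Write $\overline K_e=K_e/K_e'$ additively, and put $\overline K_e[d]=\{y\in\overline K_e\mid dy=0\}$. Define an arrow
\[\widehat f_e\colon H_e\times\overline K_e[d]\to\overline K_e,\qquad \widehat f_e(g,y)=\overline{f_e(g)}+y.\]
We say that $S$ satisfies condition (D) if, for every idempotent $e$ and every non-identity $g\in\ker f_e$, the element $(g,0)$ is detected in $\widehat f_e$.

\begin{Thm}\label{criterion}
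Let $S$ be a finite completely regular semigroup. If $S$ is admissible and satisfies \textup{(D)}, then $\qv(S)$ is finitely based. The converse holds whenever the subgroups of the minimal ideal of $S$ are solvable.
\end{Thm}

Both conditions can be checked by a finite search, so Theorem~\ref{third} follows. If $G$ is abelian, or if $K_e$ is trivial, then $\widehat f_e$ is just $f_e$ and (D) is automatic.

\begin{Cor}
Let $S$ be a finite completely regular semigroup that has a zero, or has only abelian subgroups. Then $\qv(S)$ is finitely based if and only if $S$ is admissible.
\end{Cor}

For completely simple $S$, condition (D) is vacuous and Theorem~\ref{criterion} reduces to Theorem~\ref{sapir}. We may therefore assume in the proof that $S$ contains a two-element semilattice. We end this section with two lemmas needed in both directions.

\begin{Lemma}\label{detect}
Let $f\colon A\to B$ be an arrow with $B\in\qv(G)$. The undetected elements form a normal subgroup $N$ of $A$ contained in $\ker f$, and $[f]\in\qv(S)$ if and only if $N=1$. Consequently $[A/N\to B]\in\qv(S)$.
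\end{Lemma}
\begin{proof}
Clearly $N$ is an intersection of kernels. If $f(x)\neq1$, choose $w\colon B\to H_e$ with $wf(x)\neq1$. Then $(wf,f_ew)$ detects $x$. So $N\leq\ker f$.

A morphism to $f_e$ gives a homomorphism $[f]\to S$. Conversely, let $\varphi\colon[f]\to S$ send the identity to $e$. Then $\varphi|_A$ and $y\mapsto\varphi(y)z_e$ form a morphism to $f_e$. Hence homomorphisms to $S$ separate the points of $A$ exactly when $N=1$. They always separate the points of the retract $B$, and the two-element semilattice separates $A$ from $B$.
\end{proof}

If $P$ is an abelian Sylow subgroup of a finite group $X$ and $N=N_X(P)$, then
\begin{equation}\label{transfer}
P\cap X'=[P,N]\quad\text{and}\quad P=[P,N]\times C_P(N);
\end{equation}
see~\cite[Theorems~5.2.3 and~7.4.4]{Gor}. We also use a theorem of \v{S}emetkov, proved in~\cite[Section~2]{Sam}. It says that a normal subgroup $M$ of $X$ has a complement provided that, for each prime $p$ dividing $|X:M|$, it has an abelian Sylow $p$-subgroup that is complemented in a Sylow $p$-subgroup of $X$. For solvable groups, the next lemma is essentially due to Taunt~\cite{Taunt}.

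\begin{Lemma}\label{split}
Let $A$ be a finite group with abelian Sylow subgroups and let $C$ be normal in $A$. Then $Z(C)\cap C'=1$, and $C'$ has a complement in $A$.
\end{Lemma}
\begin{proof}
The first assertion follows from \eqref{transfer} with $X=C$. For the second, let $P$ be a Sylow subgroup of $A$ and put $X=CP$. Then $N=N_X(P)=PN_C(P)$, so $[P,N]=[P,N_C(P)]\leq C$. By \eqref{transfer},
\[P\cap X'=[P,N]=[[P,N],N_C(P)]\leq C'.\]
Thus $P\cap C'=P\cap X'$ is a direct factor of $P$, and \v{S}emetkov's theorem applies.
\end{proof}

\section{On the necessity of condition (D)}

In this section we assume that $\qv(S)$ has a basis in $k$ variables. The following lemma lets us discard part of the codomain of an arrow without losing detection. As in Section~\ref{graphs}, the proof places more copies of a gadget side by side than $S$ can tell apart.

\begin{Lemma}\label{twist}
Let $D=M\rtimes Y$, where $M$ and $Y$ are finite abelian groups and $D'=M$. Let a finite group $Q$ act on $D$, leaving $M$ and $Y$ invariant, and suppose that $D\rtimes Q\in\qv(G)$. If $f\colon A\to M\rtimes Q$ is an arrow and $a\in\ker f$ is detected in $f$, then $a$ is detected in the composite $A\to M\rtimes Q\to Q$.
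\end{Lemma}
\begin{proof}
Put $m=|Y|^k$ and $E=Y^m$. For non-empty $I\subseteq\{1,\ldots,m\}$, let $\tau_I\colon E\to Y$ multiply the coordinates in $I$. Any $k$ elements of $E$ lie in the kernel of some $\tau_I$. Indeed, they give a sequence of $m$ elements of $Y^k$, and two of its $m+1$ partial products coincide.

Let $V$ be a direct product of copies of $M$ indexed by the sets $I$, with $E$ acting on the $I$th copy through $\tau_I$. Put $\Omega=V\rtimes E$. Each $\tau_I$ is onto and $[M,Y]=M$, so $\Omega'=V$. The group $Q$ acts coordinatewise on $\Omega$. Choose $t$ greater than the number of homomorphisms $\Omega\to S$, and put
\[B=\Omega^t\rtimes Q,\qquad B_0=M^t\rtimes Q.\]
We regard $B_0$ as a subgroup of $B$ by embedding $M$ diagonally in $V$. Each choice of a factor $\Omega$ and a set $I$ gives a homomorphism $B\to D\rtimes Q$, which takes the $I$th coordinate on $V$ and applies $\tau_I$ on $E$. These homomorphisms separate points, so $B\in\qv(G)$.

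Let $\mu\colon B_0\to M\rtimes Q$ be the homomorphism that multiplies the $t$ coordinates in $M$, and let
\[\widetilde A=\{(x,y)\in A\times B_0\mid f(x)=\mu(y)\}.\]
The projection $\widetilde A\to B_0$ is an arrow with a morphism to $f$ that sends $\widetilde a=(a,1)$ to $a$. Hence $\widetilde a$ lies outside its subgroup $N$ of undetected elements.

We claim that $[\widetilde A/N\to B]\in\qv(S)$. Any $k$ of its elements lie in $[\widetilde A/N\to B_1]$ for a subgroup of the form
\[B_1=\Bigl(\prod_{i=1}^t(V\rtimes\ker\tau_{I_i})\Bigr)\rtimes Q.\]
As $\ker\tau_{I_i}$ acts trivially on the $I_i$th coordinate of $V$, taking that coordinate in the $i$th factor defines a retraction $B_1\to B_0$. So all non-identity elements of $\widetilde A/N$ are detected in $\widetilde A/N\to B_1$. Lemma~\ref{detect} and the choice of $k$ prove the claim.

It follows that some morphism $(u,v)$ from $\widetilde A\to B$ to an $f_e$ has $u(\widetilde a)\neq1$. By the choice of $t$, the map $v$ restricts to the same homomorphism on two of the factors $\Omega$. These factors commute, so their common image is abelian. Thus $v$ kills $V=\Omega'$ in, say, the $i$th factor. Let $\iota\colon M\rtimes Q\to B_0$ embed $M$ in the $i$th factor and fix $Q$, so that $\mu\iota$ is the identity. The maps $x\mapsto u(x,\iota f(x))$ and $v\iota$ form a morphism $f\to f_e$ that detects $a$. Since $v\iota$ kills $M$, it factors through $Q$.
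\end{proof}

\begin{Prop}\label{necessary}
If $\qv(S)$ is finitely based and the groups $K_e$ are solvable, then $S$ satisfies \textup{(D)}.
\end{Prop}
\begin{proof}
Let $1\neq g\in\ker f_e$. Certainly $g$ is detected in $f_e$. Suppose that it is detected in the induced arrow $H_e\to K=K_e/K_e^{(j+1)}$, where $j\geq1$ and the superscript refers to the derived series. By Lemma~\ref{split}, $K$ embeds in $K_e$, and $M=K^{(j)}$ has a complement $Q$ in $K$. Put $D=K^{(j-1)}$ and $Y=D\cap Q$, and let $Q$ act by conjugation. The map $(x,q)\mapsto(xq,q)$ embeds $D\rtimes Q$ in $K\times Q$. So Lemma~\ref{twist} applies, and $g$ is detected in $H_e\to K_e/K_e^{(j)}$. By descending induction, $g$ is detected in the induced arrow $\overline f_e\colon H_e\to\overline K_e$.

Next let $p^i>1$ be a prime power dividing $d$, and let $P$ be a Sylow $p$-subgroup of $G$. By \eqref{transfer}, the abelian group $P\cap G'$ is generated by the subgroups $[P,y]$, where $y\in N_G(P)$ has order prime to $p$. One of these contains an element of order $p^i$. For this $y$, let $M_0=\{x\in[P,y]\mid x^{p^i}=1\}$. By coprime action, $y$ fixes no non-identity element of $[P,y]$, and so $[M_0,y]=M_0$. Thus $M_0\rtimes\langle y\rangle$ is a subgroup of $G$ with derived subgroup $M_0$, and $M_0$ has a cyclic direct factor of order $p^i$.

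Take one such subgroup for each factor in a decomposition of $\overline K_e[d]$ into cyclic groups of prime power order. Their direct product is a group $D=M\rtimes Y\in\qv(G)$, with $M,Y$ abelian and $D'=M$, such that $\overline K_e[d]$ is a direct summand of $M$. Write $M$ additively and let $\pi\colon M\to\overline K_e[d]$ be the projection. Consider the arrow
\[H_e\times\overline K_e[d]\to M\times\overline K_e,\qquad(h,y)\mapsto(-y,\overline f_e(h)+y).\]
The maps $(h,y)\mapsto h$ and $(x,z)\mapsto\pi(x)+z$ form a morphism from it to $\overline f_e$, so $(g,0)$ is detected in it. Apply Lemma~\ref{twist} with $Q=\overline K_e$, which embeds in $K_e$, acting trivially. We conclude that $(g,0)$ is detected in $\widehat f_e$.
\end{proof}

\section{On the sufficiency of condition (D)}

In this section \emph{bounded} means bounded in terms of $S$ alone, and $n$ is the exponent of $G$. A group in $\qv(G)$ with a bounded number of generators has bounded order. We first reduce the problem to arrows.

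\begin{Lemma}\label{reduce}
Suppose that there is an $r$ with the following property: if $f$ is an arrow between groups in $\qv(G)$, and $[f_1]\in\qv(S)$ for all subarrows $f_1$ of order at most $r$, then $[f]\in\qv(S)$. Then $\qv(S)$ is finitely based.
\end{Lemma}
\begin{proof}
The idempotents of $S$ form a normal band $E(S)$. By Theorems~\ref{gs} and~\ref{strong}, we can choose $k\geq r$ so that $\qv(E(S))$ and $\qv(J_\infty)$ have bases in $k$ variables. Suppose that all $k$-generated subsemigroups of $T$ lie in $\qv(S)$. Then $T\in\qv(J_\infty)$. In particular $T$ is locally finite, and we may assume that it is finite. Its subgroups lie in $\qv(G)$, and it satisfies
\[(xy)^n=x^ny^n,\qquad x^nyx^nzx^n=x^nyzx^n.\]
Thus $x\mapsto x^n$ is a retraction onto the band $E(T)$, which lies in $\qv(E(S))$ by the choice of $k$. So homomorphisms to $S$ separate any $a,b$ with $a^n\neq b^n$.

Let $a\neq b$ and $a^n=b^n=e$. The map $x\mapsto exe$ is a retraction onto $eTe$ fixing $a$ and $b$. If $eTe$ is a group, we are done. Otherwise it is a semilattice of groups with least idempotent $z\neq e$. Fixing the units and multiplying the other elements by $z$ retracts it onto $H_e\cup H_z$. This semigroup has the form $[f]$, and it lies in $\qv(S)$ by hypothesis.
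\end{proof}

The next lemma is a form of a standard argument from the model theory of modules; compare Herzog's criterion in~\cite[Section~1.3]{Prest}.

\begin{Lemma}\label{modules}
Let $\Lambda$ be a finite ring, $W$ a finite $\Lambda$-module and $t\geq1$. There is an $r$ with the following property. Any $t$ elements $x_1,\ldots,x_t$ of a finite $\Lambda$-module $N$ lie in an $r$-generated submodule $N_1$ such that every homomorphism $N_1\to W$ agrees on $x_1,\ldots,x_t$ with some homomorphism $N\to W$.
\end{Lemma}
\begin{proof}
Let $W^*=\Hom(W,\mathbb Q/\mathbb Z)$, a right $\Lambda$-module. The tuples $(\varphi(x_1),\ldots,\varphi(x_t))$ with $\varphi\in\Hom_\Lambda(N,W)$ form a subgroup of $W^t$, which is determined by its annihilator in $(W^*)^t$. Since $\Hom_\Lambda(N,W)$ is the character group of $W^*\otimes_\Lambda N$, this annihilator consists of the tuples $(\chi_i)$ with $\sum\chi_i\otimes x_i=0$.

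Fix a presentation $\Lambda^q\to\Lambda^p\to W^*\to0$. Then $W^*\otimes_\Lambda N$ is the cokernel of a map $N^q\to N^p$ whose matrix does not depend on $N$. So each relation $\sum\chi_i\otimes x_i=0$ is witnessed by $q$ elements of $N$. Let $N_1$ be generated by the $x_i$ and witnesses for all these relations. Then $N_1$ and $N$ give the same annihilator, and we may take $r=t+q|W|^t$.
\end{proof}

\begin{Prop}\label{sufficient}
If $S$ is admissible and satisfies \textup{(D)}, then $\qv(S)$ is finitely based.
\end{Prop}
\begin{proof}
We verify the hypothesis of Lemma~\ref{reduce}. Let $f\colon A\to B$ be an arrow with $A,B\in\qv(G)$, and assume that $[f_1]\in\qv(S)$ for every subarrow $f_1$ of order at most $r$. This assumption will be applied to a single subarrow of bounded order, and that bound is our choice of $r$. Suppose that $[f]\notin\qv(S)$. By Lemma~\ref{detect}, there is a minimal normal subgroup $M\leq\ker f$ of $A$ consisting of undetected elements. Fix $1\neq a\in M$. We reach a contradiction by detecting $a$.

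\smallskip
\emph{Step 1: passing to an abelian subgroup of bounded index.}
Let $C=C_A(M)$. Some homomorphism $A\to G$ is non-trivial on $M$. Its kernel meets $M$ trivially and so lies in $C$. Hence $|A:C|\leq|G|$. By Lemma~\ref{split}, $M\cap C'\leq Z(C)\cap C'=1$. The same lemma, applied to $CM/M$ in $A/M$, gives a subgroup $A_0$ with $A_0C'=A$ and $A_0\cap C'M=M$. Thus $A_0$ is a complement to $C'$ containing $M$. The group $F=A_0\cap C$ is abelian and normal in $A_0$, of index at most $|G|$.

Let $P=B/B'$, and let $f_0\colon A_0\to P$ be induced by $f$. Since $f(C')\leq B'$, the retraction $A\to A_0$ and the projection $B\to P$ form a morphism $f\to f_0$ fixing $a$. It suffices to detect $a$ in $f_0$.

\smallskip
\emph{Step 2: detecting $a$ in a bounded subarrow of $f_0$.}
Let $A_1\to P_1$ be a subarrow of $f_0$ of bounded order with $a\in A_1$. By Lemma~\ref{split}, the projection $B\to P$ has a homomorphic section $s$. The group $B_1=\langle f(A_1),s(P_1)\rangle$ has bounded order, and $B_1=(B_1\cap B')s(P_1)$. By assumption, there is a morphism $(u,v)$ from $A_1\to B_1$ to some $f_e$ with $u(a)\neq1$. Note that $u(a)\in\ker f_e$.

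Let $\overline v\colon B_1\to\overline K_e$ be induced by $v$. Put $v_0=\overline vs\colon P_1\to\overline K_e$, and define a homomorphism $\delta\colon B_1\to\overline K_e$ by
\[\delta(y)=v_0(yB')-\overline v(y).\]
It vanishes on $s(P_1)$, so its image is $\delta(B_1\cap B')$. As $B'$ embeds in a power of $G'$, this image lies in $\overline K_e[d]$. Define $\widehat u(x)=(u(x),\delta f(x))$ for $x\in A_1$. Then
\[\widehat f_e\widehat u(x)=\overline vf(x)+\delta f(x)=v_0f_0(x).\]
So $(\widehat u,v_0)$ is a morphism from $A_1\to P_1$ to $\widehat f_e$ sending $a$ to $(u(a),0)$. By (D), $a$ is detected in $A_1\to P_1$.

\smallskip
\emph{Step 3: detecting $a$ in $f_0$.}
Let $U$ be generated by $a$ and a transversal of $F$ in $A_0$. It has bounded order and $A_0=UF$. Let $\Lambda$ be the ring of lower triangular $2\times2$ matrices over the group ring $(\mathbb Z/n\mathbb Z)U$. A $\Lambda$-module is the same thing as a homomorphism between two $(\mathbb Z/n\mathbb Z)U$-modules. In particular, $f_0\colon F\to P$ is a $\Lambda$-module, with $U$ acting on $F$ by conjugation and on $P$ trivially. Mark the elements of $U\cap F\leq F$ and of $f_0(U)\leq P$.

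Up to isomorphism there are boundedly many $\Lambda$-modules $W$ of order at most $|S|^2$. Apply Lemma~\ref{modules} to each of them and add up the resulting submodules. We obtain a submodule $F_1\to P_1$ of bounded order that contains the marked elements. Every homomorphism from it to such a $W$ agrees on the marked elements with one defined on $F\to P$.

By Step~2, there is a morphism $(u,v)$ from $UF_1\to P_1$ to some $f_e$ with $u(a)\neq1$. Let $W$ be the restriction of $f_e$ to $u(F_1)\to v(P_1)$. It is a quotient module of $F_1\to P_1$, where $U$ acts on $u(F_1)$ by conjugation through $u$. Hence there is a module homomorphism $(\alpha,\beta)$ from $F\to P$ to $W$ with $\alpha=u$ on $U\cap F$ and $\beta=v$ on $f_0(U)$. Put
\[\widetilde u(xy)=u(x)\alpha(y)\qquad(x\in U,\ y\in F).\]
This is well defined because $\alpha=u$ on $U\cap F$, and it is a homomorphism $A_0\to H_e$ because $\alpha$ is $U$-equivariant. The maps $f_e\widetilde u$ and $\beta f_0$ agree on $U$ and on $F$. So $(\widetilde u,\beta)$ is a morphism $f_0\to f_e$, and $\widetilde u(a)=u(a)\neq1$.
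\end{proof}

Theorem~\ref{strong} and Propositions~\ref{necessary} and~\ref{sufficient} together prove Theorem~\ref{criterion}. We finish by showing that neither condition (D) nor the solvability hypothesis can be omitted from that theorem.

\begin{Example}\label{fifteen}
Let $f$ map $\mathbb Z/9\mathbb Z$ onto the subgroup of order $3$ of the symmetric group $S_3$, and let $S=[\mathbb Z/9\mathbb Z\to S_3]$ be the corresponding semigroup. It is an admissible monoid of order $15$, with $d=3$. If $e$ is its identity, then $\widehat f_e$ is the trivial map $\mathbb Z/9\mathbb Z\to\mathbb Z/2\mathbb Z$. A morphism from this arrow to one of the two arrows of $S$ sends $\mathbb Z/9\mathbb Z$ into a kernel of order at most $3$, and therefore kills $\ker f$. So (D) fails and $\qv(S)$ is not finitely based. By Theorem~\ref{strong}, $S$ is not SNFQB.
\end{Example}

\begin{Example}\label{nonsolvable}
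Let $G_1=W\rtimes A_5$, where $W$ is a non-trivial irreducible $\mathbb F_7A_5$-module. Let $G_0$ be the direct product of all solvable subgroups of $G_1$, and let $S=[G_1\times G_0\to A_5]$, the kernel being $W\times G_0$. Then $S$ is admissible and $\qv(G)=\qv(G_1)$. If $e$ is the identity, then $\widehat f_e$ has trivial codomain. So any morphism from $\widehat f_e$ to one of the two arrows of $S$ has solvable image and kills the perfect group $G_1$. Thus (D) fails.

Nevertheless $\qv(S)$ is finitely based, as we check using Lemma~\ref{reduce}. Let $f\colon A\to B$ be as in that lemma, and let $1\neq a\in\ker f$. Choose $u\colon A\to G_1$ with $u(a)\neq1$. If $u(A)$ is solvable, then embedding it in $G_0$ detects $a$.

Otherwise $u$ induces a surjection $A\to A_5$. This surjection kills $\ker f$. Indeed, if it did not, then $\ker f$ would have a non-solvable two-generated subgroup $A_1$, and the bounded subarrow $A_1\to1$ would give a semigroup outside $\qv(S)$. So we obtain a surjection $w\colon f(A)\to A_5$.

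Let $N_1,\ldots,N_t$ be the kernels, intersected with $f(A)$, of all homomorphisms $\pi_i\colon B\to G_1$. Their iterated commutator lies in their intersection, which is trivial. As $A_5$ is simple and non-abelian, $w$ kills some $N_i$. Then $w$ factors through $\pi_if(A)$, and hence through its image in $G_1/W=A_5$. This image must be all of $A_5$, so $w$ extends to a homomorphism $v\colon B\to A_5$. The morphism $(u,v)$ detects $a$.
\end{Example}

\section{Open problems}

Our classification leaves one completely regular case undecided: that of an admissible semigroup which fails (D) and whose minimal ideal contains a non-solvable group. Example~\ref{nonsolvable} shows that a different criterion is needed there.

\begin{Problem}
Is the finite basis problem for quasi-identities decidable for all finite completely regular semigroups?
\end{Problem}

Theorem~\ref{strong} describes the SNFQB semigroups of index $1$, and all finite semigroups of index at least $3$ are SNFQB by~\cite{JV}. For index $2$, Corollary~\ref{blocks} and the results of~\cite{JV} supply obstructions, but we have no complete list.

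\begin{Problem}
Which finite semigroups of index $2$ are SNFQB?
\end{Problem}

Finally, our proof of Theorem~\ref{second} depends on knowing an explicit basis, and so it does not have the scope of Theorem~\ref{main}.

\begin{Problem}
Is there a finite non-normal band with an independent basis of quasi-identities?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Brown} K.~S. Brown, \emph{Semigroups, rings, and Markov chains}, J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{Et} K.~Etessami, \emph{Counting quantifiers, successor relations, and logarithmic space}, J. Comput. System Sci. \textbf{54} (1997), 400--411.

\bibitem{Fl} L.~Fleischer, \emph{Efficient membership testing for pseudovarieties of finite semigroups}, arXiv:1805.00650.

\bibitem{GS} J.~A. Gerhard and A.~Shafaat, \emph{Semivarieties of idempotent semigroups}, Proc. London Math. Soc. (3) \textbf{22} (1971), 667--680.

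\bibitem{Gor} D.~Gorenstein, \emph{Finite groups}, 2nd ed., Chelsea, New York, 1980.

\bibitem{HJ} L.~Ham and M.~Jackson, \emph{Axiomatisability and hardness for universal Horn classes of hypergraphs}, arXiv:1704.02099.

\bibitem{Im} N.~Immerman, \emph{Descriptive complexity}, Springer, New York, 1999.

\bibitem{JV} M.~Jackson and M.~Volkov, \emph{Relatively inherently nonfinitely q-based semigroups}, Trans. Amer. Math. Soc. \textbf{361} (2009), 2181--2206.

\bibitem{MSS} S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Semigroups embeddable in hyperplane face monoids}, Semigroup Forum \textbf{89} (2014), 236--248; arXiv:1212.6683.

\bibitem{MSS2} S.~Margolis, F.~Saliola and B.~Steinberg, \emph{Combinatorial topology and the global dimension of algebras arising in combinatorics}, J. Eur. Math. Soc. \textbf{17} (2015), 3037--3080.

\bibitem{MS} S.~W. Margolis and M.~V. Sapir, \emph{Quasi-identities of finite semigroups and symbolic dynamics}, Israel J. Math. \textbf{92} (1995), 317--331.

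\bibitem{Olsh} A.~Yu. Ol'shanskii, \emph{Conditional identities in finite groups}, Siberian Math. J. \textbf{15} (1974), 1000--1003.

\bibitem{PR} M.~Petrich and N.~R. Reilly, \emph{Completely regular semigroups}, Wiley, New York, 1999.

\bibitem{Prest} M.~Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, Cambridge, 2009.

\bibitem{Re} O.~Reingold, \emph{Undirected connectivity in log-space}, J. ACM \textbf{55} (2008), Art.~17.

\bibitem{Sam} B.~Sambale, \emph{On the converse of Gasch\"utz' complement theorem}, arXiv:2303.00254.

\bibitem{Sapir} M.~V. Sapir, \emph{On the quasivarieties generated by finite semigroups}, Semigroup Forum \textbf{20} (1980), 73--88.

\bibitem{Taunt} D.~R. Taunt, \emph{On $A$-groups}, Proc. Cambridge Philos. Soc. \textbf{45} (1949), 24--42.

\end{thebibliography}

\end{document}
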